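# A short proof of the endpoint criteria for bilinear rough singular integrals on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dan and Xue proved that the one-dimensional bilinear rough singular integral is bounded in the open Banach range if its angular kernel lies in $L\log L$ or satisfies a critical directional condition. Their proofs use uniform bounds for the bilinear Hilbert transform in the first case and product wavelets in the second. We prove both theorems by one short argument using only Plancherel's theorem, the classical maximal and square function inequalities, and Riesz–Thorin interpolation. The argument also covers $H^1$ kernels and much weaker directional conditions.

## 1. Introduction

For $\Omega\in L^1(\mathbb S^1)$ of mean zero and Schwartz functions $f_1,f_2$ on $\mathbb R$, let
$$
T_\Omega(f_1,f_2)(x)=\mathrm{p.v.}\int_{\mathbb R^2}\frac{\Omega(y/|y|)}{|y|^2}f_1(x-y_1)f_2(x-y_2)\,dy .
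$$
Fix $1<p_1,p_2,p<\infty$ with $1/p=1/p_1+1/p_2$, and let $\|T_\Omega\|$ be the norm from $L^{p_1}\times L^{p_2}$ to $L^p$. Put $p_3=p'$ and $p_*=\max(p_1,p_2,p_3)$. The circle carries arc length $d\theta$. For $0\le a<1$ and $\beta\ge0$, set
$$
[\Omega]_{a,\beta}=\sup_{\xi\in\mathbb S^1}\int_{\mathbb S^1}\frac{|\Omega(\theta)|}{|\theta\cdot\xi|^{a}}\Big(\log\frac1{|\theta\cdot\xi|}\Big)^{\beta}d\theta .
$$
Implicit constants may depend on the exponents and other fixed parameters, but never on $\Omega$.

**Theorem 1.** *Let $\Omega\in L^1(\mathbb S^1)$ have mean zero. Then:*

*(a) $\|T_\Omega\|\lesssim\|\Omega\|_{L\log L}$.*

*(b) $\|T_\Omega\|\lesssim[\Omega]_{a,\beta}$ if $a>0$ and $\beta\ge0$, or if $a=0$ and $\beta>p_*$.*

*(c) $\|T_\Omega\|\lesssim\|\Omega\|_{H^1(\mathbb S^1)}$.*

### Previous results

Following Grafakos, He and Honzík [GHH], Dosidis and Slavíková [DS] proved boundedness for $\Omega\in L^q$, $q>1$. Dosidis, Park and Slavíková [DPS] reached $L(\log L)^A$ with $A=1+\max_i1/p_i$. Bhojak and Shrivastava [BS] reproved these results using local Fourier series.

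The two endpoint criteria of Dan and Xue [DX, Theorems 1.3 and 1.6] are part (a), and part (b) for $a=\frac12$ and $\beta>\frac32\max(p_1,p_1',p_2,p_2')-1$. They deduce (a) and (c) from the uniform bounds of Uraltsev and Warchalski [UW] for the bilinear Hilbert transform, extending the method of [DGHST]. Their directional criterion has a separate proof, using wavelets and shifted square functions. The range $a>\frac12$ is due to Dan, Qin and Xue [DQX]. The case $a=0$ is the Grafakos–Stefanov condition, which both [DQX] and [DX] list as open.

Cen [C] recently proved (a) in every dimension, for multilinear operators and their maximal truncations, including $p=1$. He combines radial averaging of square functions with local Fourier decay. The proof of his key proposition takes about thirteen pages, partly because of its generality. His theorem concerns the size of $\Omega$ and does not contain (b) or (c).

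### What is new

The main contribution is the proof in Sections 2–4, which has three ingredients:

- An exact Gaussian identity replaces the dyadic frequency decompositions.
- The inequality $uv\le u^2+v^2$ bounds all the resulting pieces uniformly (Lemma 2).
- The Cauchy–Schwarz inequality gives decay in terms of the mass of $|\Omega|$ on short arcs (Lemma 3). This quantity handles all three kernel classes.

The proof uses no time-frequency analysis, wavelets, local Fourier series, shifted square functions or Coifman–Meyer theory, and no earlier result on rough operators.

To my knowledge, (b) is new for $0\le a<\frac12$, and for $a=\frac12$ below the threshold of [DX]. It shows that the logarithmic factor in [DX] is unnecessary. It also answers the Grafakos–Stefanov question on the line for $\beta>p_*$.

Section 5 recovers the other theorems of [DX]. One assertion there, the bound for odd kernels that are merely integrable, is equivalent to the uniform bound for the bilinear Hilbert transform. For that assertion alone I quote [UW], as [DX] does. Theorem 1 does not depend on it.

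### Sources of ideas

The scheme of interpolating a decaying bound with a non-decaying one goes back to [DR]. The use of two square functions and one maximal function follows [DS]. Radial averaging to avoid a logarithmic loss appears in [C], whose proof has the same three frequency regimes as our proof of (a). Localized $L^2\times L^2\times L^\infty$ smoothing estimates appear in [BS]. The Gaussian identity is a variant of the telescoping identities of Kovač [K] and Durcik [D].

### Standard tools

Let $\hat f(\xi)=\int f(x)e^{-ix\xi}dx$. For $t>0$ and an integer $n\ge0$, let $D_t^n$ be the Fourier multiplier on $\mathbb R$ with symbol $(it\xi)^ne^{-t^2\xi^2}$. Thus $D^{n+1}_tf=t(D^n_tf)'$. Let $M$ be the Hardy–Littlewood maximal operator. For $1<q<\infty$ we have [S, Chapters I–II]
$$
\|Mf\|_q\lesssim\|f\|_q,\qquad \sup_{t>0}|D^n_tf|\lesssim Mf,\qquad
\Big\|\Big(\int_0^\infty|D_t^{n+1}f|^2\frac{dt}t\Big)^{1/2}\Big\|_q\lesssim\|f\|_q. \tag{1}
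$$
We also use the multilinear Riesz–Thorin theorem [G2, Corollary 7.2.11]: the norm of a multilinear map between Lebesgue spaces is a log-convex function of the reciprocal exponents. Part (c) uses, in addition, the atomic decomposition of $H^1$.

## 2. The decomposition

For $\theta\in\mathbb S^1$ put $\theta_3=0$, and for $\xi\in\mathbb R^2$ put $\xi_3=-\xi_1-\xi_2$. For a triple of functions $h=(h_1,h_2,h_3)$, define
$$
A_h(y)=\int_{\mathbb R}h_1(x-y_1)h_2(x-y_2)h_3(x)\,dx .
$$
If the $h_i$ are Schwartz, then so is $A_h$, and
$$
A_h(y)=\frac1{4\pi^2}\int_{\mathbb R^2}e^{-iy\cdot\xi}\,\hat h_1(\xi_1)\hat h_2(\xi_2)\hat h_3(\xi_3)\,d\xi. \tag{2}
$$
Fix $\chi\in C_c^\infty(1,2)$ with $\int\chi=1$, and define the form at scale $s>0$ by
$$
L_s(h)=\int_{\mathbb S^1}\Omega(\theta)\int_1^2\chi(\rho)A_h(\rho s\theta)\,d\rho\,d\theta .
$$
For a Schwartz triple $f$, polar coordinates give
$$
\Lambda_\Omega(f):=\int T_\Omega(f_1,f_2)f_3=\int_0^\infty\!\!\int_{\mathbb S^1}\Omega(\theta)A_f(r\theta)\,d\theta\,\frac{dr}r=\int_0^\infty L_s(f)\frac{ds}s. \tag{3}
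$$
Since $\Omega$ has mean zero, the angular integral is $O_f(\|\Omega\|_1\min(r,1/r))$. Hence the outer integrals converge absolutely, and $\Lambda_\Omega(f)$ is continuous in $\Omega$ for the $L^1$ norm.

Put $\sigma=\xi_1^2+\xi_2^2+\xi_3^2$. The relation $\xi_1+\xi_2+\xi_3=0$ gives $\sigma^2=4\sum_{j<k}\xi_j^2\xi_k^2$. So for $\xi\neq0$,
$$
1=2\int_0^\infty t^4\sigma^2e^{-t^2\sigma}\frac{dt}t=8\sum_{j<k}\int_0^\infty(t\xi_j)^2(t\xi_k)^2e^{-t^2\sigma}\frac{dt}t .
$$
Insert this identity into (2). Its integrands are nonnegative, so Fubini's theorem applies and gives
$$
L_s(f)=8\sum_{\mathbf n\in\mathcal N}\int_0^\infty L_s(D_t^{\mathbf n}f)\frac{dt}t, \tag{4}
$$
where
$$
\mathcal N=\{(2,2,0),(2,0,2),(0,2,2)\},\qquad D_t^{\mathbf n}f=(D_t^{n_1}f_1,D_t^{n_2}f_2,D_t^{n_3}f_3).
$$

We group the terms by the ratio $\varepsilon=t/s$. Let $N_\Omega(\varepsilon)$ be the least constant such that
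$$
\int_0^\infty\big|L_{t/\varepsilon}(D_t^{\mathbf n}f)\big|\frac{dt}t\le N_\Omega(\varepsilon)\prod_{i=1}^3\|f_i\|_{p_i} \tag{5}
$$
for all $\mathbf n\in\mathcal N$ and all $f_i\in L^{p_i}$. By (3), (4), Tonelli's theorem and duality,
$$
\|T_\Omega\|\le24\int_0^\infty N_\Omega(\varepsilon)\frac{d\varepsilon}\varepsilon. \tag{6}
$$
The definitions of $L_s$ and $N_\Omega$ make sense for every $\Omega\in L^1$, with or without cancellation, and $N_\Omega$ is subadditive in $\Omega$.

## 3. Two lemmas

**Lemma 2.** *Let $\mathbf n$ be a triple of nonnegative integers, at least two of them positive. Then, uniformly in $\theta\in\mathbb S^1$ and $\varepsilon>0$,*
$$
\int_0^\infty\!\!\int_1^2\big|A_{D_t^{\mathbf n}f}(\rho t\theta/\varepsilon)\big|\,d\rho\,\frac{dt}t\lesssim\prod_{i=1}^3\|f_i\|_{p_i}.
$$

*Proof.* Put $F_i(t,x)=|D_t^{n_i}f_i(x)|$ and $x_i=x-\rho t\theta_i/\varepsilon$. We bound the integral of $\prod_iF_i(t,x_i)$ against $dx\,d\rho\,dt/t$ for arbitrary real $\theta_1,\theta_2,\theta_3$. This problem is symmetric in the indices, so assume $n_1,n_2\ge1$. Let
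$$
S_i=\Big(\int_0^\infty F_i^2\,\frac{dt}t\Big)^{1/2}\quad(i=1,2),\qquad S_3=\sup_{t>0}F_3 .
$$
By (1), $\|S_i\|_{p_i}\lesssim\|f_i\|_{p_i}$. For $i=1,2$ write $F_i(t,x)=u_i(t,x)S_i(x)$, where $\int_0^\infty u_i(t,x)^2\,dt/t\le1$. Then
$$
\prod_iF_i(t,x_i)\le\big(u_1(t,x_1)^2+u_2(t,x_2)^2\big)\prod_iS_i(x_i).
$$
By symmetry it suffices to treat the term with $u_1$. Taking $x_1$ as the variable of integration, its contribution is
$$
\int_{\mathbb R}S_1(x)\int_0^\infty u_1(t,x)^2\Big[\int_1^2S_2(x-\rho tc_2)S_3(x-\rho tc_3)\,d\rho\Big]\frac{dt}t\,dx,
$$
where $c_i=(\theta_i-\theta_1)/\varepsilon$.

The exponents $v_i=p_i/p_1'$, $i=2,3$, are conjugate. By Hölder's inequality, for almost every $x$ the bracket is $\lesssim G_2(x)G_3(x)$, where $G_i=(M(S_i^{v_i}))^{1/v_i}$. This bound is independent of $t$, so we can integrate out $u_1^2$. What remains is
$$
\int S_1G_2G_3\le\|S_1\|_{p_1}\|G_2\|_{p_2}\|G_3\|_{p_3}.
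$$
Finally, $\|G_i\|_{p_i}\lesssim\|S_i\|_{p_i}$ because $M$ is bounded on $L^{p_1'}$. ∎

Define
$$
\omega(\varepsilon)=\omega_\Omega(\varepsilon)=\sup\Big\{\int_I|\Omega|:\ I\text{ an arc of length at most }\varepsilon\Big\}.
$$
Note that $\|\Omega\|_1\le7\omega(1)$.

**Lemma 3.** *Let $\{j,k,l\}=\{1,2,3\}$ and $0<t\le s$. Let $u,h_k,h_l$ be smooth, with $u,u',h_k\in L^2$ and $h_l\in L^\infty$, and put $h_j=tu'$. Then*
$$
|L_s(h)|\lesssim\big(\|\Omega\|_1\,\omega(t/s)\big)^{1/2}\big(\|u\|_2+\|tu'\|_2\big)\|h_k\|_2\|h_l\|_\infty .
$$

*Proof.* Both sides scale in the same way under dilation, so assume $s=1$ and $t=\varepsilon\le1$.

*Step 1: compactly supported functions, with $\|h_l\|_2$ in place of $\|h_l\|_\infty$.* Put $g_j=|\hat u|+|\hat h_j|$, $g_k=|\hat h_k|$ and $g_l=|\hat h_l|$. Then $|\hat h_j(\xi_j)|\lesssim\min(1,\varepsilon|\xi|)\,g_j(\xi_j)$.

By (2), the $\rho$-integral in $L_1(h)$ produces the rapidly decreasing factor $\hat\chi(\theta\cdot\xi)$. Every $\theta\in\mathbb S^1$ has $|\theta_1|\ge\frac12$ or $|\theta_2|\ge\frac12$. Hence
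$$
|L_1(h)|\lesssim\int_{\mathbb R^2}(w_1+w_2)(\xi)\,g_1(\xi_1)g_2(\xi_2)g_3(\xi_3)\,d\xi,
$$
where
$$
w_i(\xi)=\min(1,\varepsilon|\xi|)\int_{|\theta_i|\ge1/2}\frac{|\Omega(\theta)|}{(1+|\theta\cdot\xi|)^2}\,d\theta .
$$
Integrating first in $\xi_i$ gives $\int_{\mathbb R}w_i\,d\xi_i\le4\|\Omega\|_1$.

To bound $w_i$ pointwise, consider those $\theta$ whose arc distance from the two zeros of $\theta\cdot\xi$ lies in $[\nu\varepsilon,(\nu+1)\varepsilon)$. They form at most four arcs of length at most $\varepsilon$, and on them $|\theta\cdot\xi|\gtrsim\nu\varepsilon|\xi|$. Therefore
$$
w_i(\xi)\lesssim\omega(\varepsilon)\min(1,\varepsilon|\xi|)\sum_{\nu\ge0}(1+\nu\varepsilon|\xi|)^{-2}\lesssim\omega(\varepsilon).
$$
It follows that $\int w_i^2\,d\xi_i\lesssim\|\Omega\|_1\omega(\varepsilon)$. By Cauchy–Schwarz,
$$
\Big(\int w_1g_1g_2g_3\,d\xi\Big)^2\le\int w_1(\xi)^2g_2(\xi_2)^2d\xi\int g_1(\xi_1)^2g_3(\xi_3)^2d\xi\lesssim\|\Omega\|_1\omega(\varepsilon)\prod_i\|g_i\|_2^2 .
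$$
For $w_2$, exchange the indices $1$ and $2$. Plancherel's theorem completes this step.

*Step 2: localization.* Choose $\eta\in C_c^\infty(-1,1)$ whose integer translates $\eta_\nu$ sum to $1$. Choose $\zeta\in C_c^\infty(-5,5)$ equal to $1$ on $[-4,4]$, with integer translates $\zeta_\nu$. The three points $x-\rho\theta_i$ lie within distance $3$ of one another. So $L_1(h)=\sum_\nu L_1(h^\nu)$, where
$$
h_j^\nu=\varepsilon(\eta_\nu u)',\qquad h_k^\nu=\zeta_\nu h_k,\qquad h_l^\nu=\zeta_\nu h_l .
$$
Let $J_\nu=[\nu-5,\nu+5]$. Since $\varepsilon\le1$ and $\|\zeta_\nu h_l\|_2\lesssim\|h_l\|_\infty$, Step 1 gives
$$
|L_1(h^\nu)|\lesssim(\|\Omega\|_1\omega(\varepsilon))^{1/2}\big(\|u\|_{L^2(J_\nu)}+\|\varepsilon u'\|_{L^2(J_\nu)}\big)\|h_k\|_{L^2(J_\nu)}\|h_l\|_\infty .
$$
Sum over $\nu$ by Cauchy–Schwarz. ∎

## 4. Proof of Theorem 1

**Proposition 4.** *Let $\Omega\in L^1(\mathbb S^1)$ and $0<\delta<1/p_*$. Uniformly in $\varepsilon>0$:*

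*(i) $N_\Omega(\varepsilon)\lesssim\|\Omega\|_1$.*

*(ii) $N_\Omega(\varepsilon)\lesssim\|\Omega\|_1^{1-\delta}\,\omega(\varepsilon)^\delta$.*

*(iii) $N_\Omega(\varepsilon)\lesssim\|\Phi\|_1/\varepsilon$ if $\Omega$ is the derivative of an absolutely continuous function $\Phi$ on $\mathbb S^1$.*

*Proof.* (i) Integrate Lemma 2 against $|\Omega(\theta)|\,d\theta$.

(ii) For $\varepsilon>1$ this follows from (i). Let $\varepsilon\le1$, and let $\mathbf n\in\mathcal N$ have $n_j=n_k=2$ and $n_l=0$. Apply Lemma 3 with $u=D^1_tf_j$, then Cauchy–Schwarz in $t$, and then (1) with $q=2$. The left side of (5) is at most a constant times
$$
(\|\Omega\|_1\omega(\varepsilon))^{1/2}\|f_j\|_2\|f_k\|_2\|f_l\|_\infty .
$$
Define $q_1,q_2,q_3$ by
$$
\frac1{p_j}=\delta+\frac{1-2\delta}{q_j},\qquad\frac1{p_k}=\delta+\frac{1-2\delta}{q_k},\qquad\frac1{p_l}=\frac{1-2\delta}{q_l}.
$$
The numbers $1/q_i$ are positive and sum to $1$. By (i) for these exponents, the left side of (5) is also $\lesssim\|\Omega\|_1\prod_i\|f_i\|_{q_i}$.

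Both estimates concern the trilinear map $f\mapsto(L_{t/\varepsilon}(D^{\mathbf n}_tf))_{t>0}$ with values in $L^1(dt/t)$. Riesz–Thorin interpolation with weights $2\delta$ and $1-2\delta$ gives (ii).

(iii) Integration by parts on the circle gives
$$
\Big|\int\Omega(\theta)A_h(r\theta)\,d\theta\Big|\le r\int|\Phi(\theta)|\,|\nabla A_h(r\theta)|\,d\theta .
$$
Take $h=D_t^{\mathbf n}f$ and $r=\rho t/\varepsilon\le2t/\varepsilon$. For $i=1,2$ we have $t\,\partial_{y_i}A_h=-A_{D_t^{\mathbf n+\mathbf e_i}f}$, where $\mathbf e_i$ is the $i$th unit vector. Now apply Lemma 2 to $\mathbf n+\mathbf e_1$ and $\mathbf n+\mathbf e_2$. ∎

*Proof of Theorem 1.* Since $\Omega$ has mean zero, it has a primitive $\Phi$ on the circle with $|\Phi|\le\|\Omega\|_1$. By (6) and (iii),
$$
\|T_\Omega\|\lesssim\|\Omega\|_1+\int_0^1N_\Omega(\varepsilon)\frac{d\varepsilon}\varepsilon. \tag{7}
$$

**(a)** By homogeneity, assume $\int|\Omega|\log(e+|\Omega|)\le1$. For each $\varepsilon<1$, split $\Omega$ at height $\varepsilon^{-1/2}$. Apply (i) to the large part. Apply (ii) to the small part, for which $\omega(\varepsilon)\le\varepsilon^{1/2}$. This gives
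$$
N_\Omega(\varepsilon)\lesssim\int_{|\Omega|>\varepsilon^{-1/2}}|\Omega|+\varepsilon^{\delta/2}.
$$
The integral of the right side over $(0,1)$ against $d\varepsilon/\varepsilon$ equals $2\int|\Omega|\log^+|\Omega|+2/\delta\lesssim1$. Now use (7).

**(b)** Given an arc of length at most $\varepsilon\le1$, take $\xi$ orthogonal to its midpoint. Then $|\theta\cdot\xi|\le\varepsilon/2$ on the arc, so
$$
\omega(\varepsilon)\le\varepsilon^a\log^{-\beta}(2/\varepsilon)\,[\Omega]_{a,\beta}. \tag{8}
$$
In particular $\|\Omega\|_1\lesssim[\Omega]_{a,\beta}$. By (7) and (ii),
$$
\|T_\Omega\|\lesssim[\Omega]_{a,\beta}\Big(1+\int_0^1\varepsilon^{a\delta}\log^{-\beta\delta}(2/\varepsilon)\frac{d\varepsilon}\varepsilon\Big).
$$
The integral converges if $a>0$. If $a=0$ and $\beta>p_*$, it converges once we choose $1/\beta<\delta<1/p_*$.

**(c)** An atom is a mean-zero function supported on an arc of some length $\ell\le2\pi$ and bounded by $1/\ell$. Every mean-zero $\Omega\in H^1$ is a sum $\sum\lambda_\nu\Omega_\nu$ of multiples of atoms, with $\sum|\lambda_\nu|\lesssim\|\Omega\|_{H^1}$ [CW]. By the continuity noted after (3), it suffices to treat one atom.

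An atom has $\|\Omega\|_1\le1$ and $\omega(\varepsilon)\le\varepsilon/\ell$. It also has a primitive bounded by $1$ and supported on the same arc. By (6), (ii) and (iii),
$$
\|T_\Omega\|\lesssim\int_0^\infty\min\big((\varepsilon/\ell)^\delta,\ \ell/\varepsilon\big)\frac{d\varepsilon}\varepsilon=\frac1\delta+1 .
$$
This completes the proof. ∎

## 5. The other theorems of Dan and Xue

Nothing in this section is needed for Theorem 1. Write $\Omega_e$ and $\Omega_o$ for the even and odd parts of $\Omega$ under $\theta\mapsto-\theta$.

Sections 5.1 and 5.3 condense the arguments of [DX]. They use the classical formula for the Fourier transform of the kernel [G1, Proposition 5.2.3]:
$$
m(\xi)=\int_{\mathbb S^1}\Omega(\theta)\Big(\log\frac{|\xi|}{|\theta\cdot\xi|}-\frac{i\pi}2\operatorname{sgn}(\theta\cdot\xi)\Big)d\theta .
$$
In terms of $m$, we have $\Lambda_\Omega(f)=(2\pi)^{-2}\int m(\xi)\prod_j\hat f_j(\xi_j)\,d\xi$.

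### 5.1. Sharpness [DX, Theorem 1.4]

*Theorem 1(a) fails with $L(\log L)^A$ in place of $L\log L$ if $0\le A<1$.*

For bounded $\Omega$, the function $m$ is bounded, and continuous away from $0$. Test $\Lambda_\Omega$ on $f_j(x)=\lambda^{1/p_j}e^{ib_jx-\lambda^2x^2}$ with $b=(1,0,-1)$. The norms $\|f_j\|_{p_j}$ do not depend on $\lambda$. As $\lambda\to0$, the product $\prod_j\hat f_j(\xi_j)$ is a fixed multiple of an approximate identity at $(1,0)$. Hence $|m(1,0)|\lesssim\|T_\Omega\|$.

Take $\Omega=\mu^{-1}(\mathbf 1_I-\mathbf 1_J)$, where $I$ and $J$ are arcs of length $\mu$ centred at $(0,1)$ and $(1,0)$. As $\mu\to0$, we have $\operatorname{Re}m(1,0)\ge\log(1/\mu)-O(1)$, while $\|\Omega\|_{L(\log L)^A}\lesssim\log^A(1/\mu)$. ∎

### 5.2. Adding an integrable odd part [DX, Theorem 1.2]

*For mean-zero $\Omega$, we have $\|T_\Omega\|\lesssim\|\Omega_e\|_{H^1}+\|\Omega_o\|_1$.*

Theorem 1(c) handles $\Omega_e$. For the odd part, (3) gives
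$$
\Lambda_{\Omega_o}(f)=\frac12\int_{\mathbb S^1}\Omega_o(\theta)B_\theta(f)\,d\theta,\qquad B_\theta(f)=\mathrm{p.v.}\int_{\mathbb R}A_f(r\theta)\frac{dr}r .
$$
The function $\theta\mapsto B_\theta(f)$ is continuous and odd. So the bound for all odd $L^1$ kernels is equivalent to
$$
\sup_\theta|B_\theta(f)|\lesssim\prod_i\|f_i\|_{p_i}. \tag{9}
$$
By [UW], the operators $\mathrm{p.v.}\int f_1(x-r)f_2(x+br)\,dr/r$ are bounded uniformly in $0<b\le1$, for all exponents in our range. If $\theta_1,\theta_2,\theta_3$ are distinct, translate $x$ to make the middle one zero, rescale $r$, and relabel the functions. This reduces (9) to the quoted bound. The remaining $\theta$ follow by continuity. ∎

### 5.3. Variation of the multiplier [DX, Theorem 1.1]

*Let $\Omega\in L^1$ have mean zero, and let $H$ be the periodic Hilbert transform. Then $m|_{\mathbb S^1}$ has bounded variation if and only if $H\Omega_e\in L^1$. In that case $\operatorname{Var}m\simeq\|H\Omega_e\|_1+\|\Omega_o\|_1$.*

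In the angle variable, $m$ is the convolution of $\Omega$ with
$$
-\log|\cos\varphi|-\frac{i\pi}2\operatorname{sgn}\cos\varphi=\log2+\sum_{n\ne0}\frac{(-i)^{|n|}}{|n|}e^{in\varphi}.
$$
Comparing Fourier coefficients gives $m'(\cdot+\pi/2)=2\pi(i\Omega_o-H\Omega_e)$ as distributions. Thus $m$ has bounded variation exactly when $H\Omega_e$ is a finite measure.

In that case the measure $\Omega_e+iH\Omega_e$ has no negative frequencies, so $H\Omega_e\in L^1$ by the F. and M. Riesz theorem. The norm equivalence follows because $\Omega_o$ is odd and $H\Omega_e$ is even. ∎

### 5.4. Incomparability [DX, Theorem 1.7]

*For $\alpha,\beta>0$, neither of $L(\log L)^\alpha$ and $\{\Omega:[\Omega]_{1/2,\beta}<\infty\}$ contains the other.*

Both are Banach spaces continuously embedded in $L^1$, so any inclusion would be bounded by the closed graph theorem. Let $\Omega=\mu^{-1}\mathbf 1_I$, where $I$ is an arc of small length $\mu$. Its Orlicz norm is comparable to $\log^\alpha(1/\mu)$, while $[\Omega]_{1/2,\beta}\ge\mu^{-1/2}$ by (8). This excludes one inclusion.

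The functions $\Omega_n(\varphi)=\Omega(n\varphi)$ have the same Orlicz norm as $\Omega$, and they converge weak-$*$ in $L^\infty$ to $1/(2\pi)$. The rotations of the weight defining $[\cdot]_{1/2,\beta}$ form a compact subset of $L^1$. Hence $[\Omega_n]_{1/2,\beta}$ tends to a finite constant independent of $\mu$. Letting $\mu\to0$ excludes the other inclusion. ∎

## References

[BS] A. Bhojak, S. Shrivastava, *An alternate approach to bilinear rough singular integrals*, arXiv:2508.19181.

[C] X. Cen, *Sharp logarithmic bounds and endpoint estimates for multilinear rough singular integral operators*, arXiv:2612.01785.

[CW] R. Coifman, G. Weiss, *Extensions of Hardy spaces and their use in analysis*, Bull. Amer. Math. Soc. 83 (1977).

[D] P. Durcik, *An $L^4$ estimate for a singular entangled quadrilinear form*, Math. Res. Lett. 22 (2015).

[DGHST] G. Diestel, L. Grafakos, P. Honzík, Z. Si, E. Terwilleger, *Method of rotations for bilinear singular integrals*, Commun. Math. Anal., Conference 3 (2011).

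[DPS] G. Dosidis, B. J. Park, L. Slavíková, Trans. Amer. Math. Soc. (2026), Theorem 3.

[DQX] B. Dan, M. Qin, Q. Xue, *Bilinear rough singular integrals under a fractional geometric condition*, arXiv:2606.27141.

[DR] J. Duoandikoetxea, J. L. Rubio de Francia, *Maximal and singular integral operators via Fourier transform estimates*, Invent. Math. 84 (1986).

[DS] G. Dosidis, L. Slavíková, *Multilinear singular integrals with homogeneous kernels near $L^1$*, Math. Ann. (2024), arXiv:2212.00487.

[DX] B. Dan, Q. Xue, *Endpoint criteria for one-dimensional bilinear rough singular integrals*, arXiv:2607.17207.

[G1] L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Springer, 2014.

[G2] L. Grafakos, *Modern Fourier Analysis*, 3rd ed., Springer, 2014.

[GHH] L. Grafakos, D. He, P. Honzík, *Rough bilinear singular integrals*, Adv. Math. 326 (2018).

[K] V. Kovač, *Boundedness of the twisted paraproduct*, Rev. Mat. Iberoam. 28 (2012).

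[S] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[UW] G. Uraltsev, M. Warchalski, *The full range of uniform bounds for the bilinear Hilbert transform*, arXiv:2205.09851.
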